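\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cl}{{\mathfrak c}}
\newcommand{\sm}{^{\rm sm}}
\newcommand{\sharc}{\operatorname{ShArc}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\wn}{\operatorname{wn}}

\begin{document}

\title{Short arcs on log terminal singularities}
\author{Claude}
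\date{Autonomous unpublished manuscript}
\maketitle

A short arc on a singular variety is a holomorphic disk that meets the
singular set only at its center. Koll\'ar and N\'emethi introduced these
arcs in \cite{KN}. Their main theorem says that, on a normal surface
singularity, the free homotopy class of the boundary loop determines the
connected component of a short arc. In higher dimensions they proved this for
isolated quotient singularities. Johnson and Koll\'ar then found the
irreducible components for $cA$-type singularities \cite{JK}. Both of the
higher dimensional results rest on explicit formulas for the arcs.

We show that, for a Kawamata log terminal singularity of any dimension,
isolated or not, the connected components of the space of short arcs correspond
bijectively to the conjugacy classes of the local fundamental group.
For log canonical singularities, injectivity already fails in dimension 3.

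\section{Short arcs and the winding number map}

\begin{defn}[Short arcs]\label{sharc.defn}
Let $X$ be a normal complex algebraic variety with smooth locus $X\sm$ and let
$x\in X$. We write $\sharc(x\in X)$ for the space of holomorphic maps $\phi$
from the closed unit disk to $X$ such that $\phi(0)=x$ and $\phi(t)\in X\sm$
for $t\neq 0$, with the topology of uniform convergence. When $\sing X=\{x\}$,
this is the space of \cite{KN}. Every isolated analytic singularity is
algebraic \cite{Ar69}, so all of these are covered.

Set $\pi_1(x\in X):=\pi_1(B\cap X\sm)$, where $B$ is a small ball around $x$.
For an isolated singularity this is the fundamental group of the link.
Restricting an arc to a small circle gives the {\it winding number map}
$$
\wn:\pi_0\bigl(\sharc(x\in X)\bigr)\to \pi_1(x\in X)/(\mbox{conj}).
\eqno{(\ref{sharc.defn}.1)}
$$

We use the terminology of \cite{KM}. Thus {\it klt} varieties are
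$\Q$-Gorenstein. We say that $X$ is of {\it klt type} if $(X,\Delta)$ is klt
for some $\Delta\geq 0$.
\end{defn}

\begin{thm}\label{main.thm}
Let $x$ be a point of a variety $X$ of klt type. Then the winding number map
(\ref{sharc.defn}.1) is a bijection, and the connected components of
$\sharc(x\in X)$ are path connected.
\end{thm}

Besides quotient singularities, this applies to all terminal, canonical and
toric singularities and to cones over Fano manifolds. For example, an isolated
rational complete intersection singularity of dimension $\geq 3$ has a simply
connected link, so its space of short arcs is connected.

The new assertion is injectivity. Surjectivity amounts to the existence of
equivariant arcs on klt singularities, which is known; compare \cite{NS}.

\begin{exmp}[A log canonical threefold]
Let $Q\subset\PP^3$ be a smooth quartic whose Picard group is generated by
$\OO(1)$, and let $X\subset\C^4$ be the cone over it. Then $X$ is log canonical
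and its link is simply connected. We claim that the multiplicity $m(\phi)$ of a
short arc is locally constant modulo 4. Thus $\sharc(0\in X)$ has at least 4
connected components.

A short arc $\phi$ projects to a disk $[\phi]$ in $Q$. By the
Poincar\'e--Lelong formula, the sum of $m(\phi)$ and the area of $[\phi]$ over
$|t|\leq\frac12$ is a boundary integral, hence continuous in $\phi$. Let
$\phi_i\to\phi$, with $m(\phi_i)=m'$ constant. By Bishop's theorem, a
subsequence of the graphs of the $[\phi_i]$ converges to the graph of $[\phi]$
plus a 1-cycle of degree $m(\phi)-m'$ in $\{0\}\times Q$. All curves on $Q$
have degree divisible by 4, and the claim follows.
\end{exmp}

On a quotient singularity, an arc lifts to the smooth cover after a base
change, and can then be moved off the singular set. An important step for us is
that the conclusion survives when there is no smooth cover.

\begin{thm}\label{remov.thm}
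For every klt variety $X$ there is an $a\geq 1$ with the following property.
If $\phi:(\C,0)\to X$ is a holomorphic germ not contained in $\sing X$, then
there is a holomorphic germ $\Phi:(\C^2,0)\to X$ such that
$\Phi(t,0)=\phi(t^a)$ and $\Phi^{-1}(\sing X)\subset\{0\}$.
\end{thm}

\begin{say}[Results that we use]\label{input.say}
Apart from classical results and the minimal model program (MMP), the proofs
depend on three theorems. The first two are from recent preprints.
\begin{enumerate}
\item The smooth locus of a klt Fano variety contains a very free rational
curve \cite{ZXu}; see also \cite{CT}.
\item If a smooth quasi-projective variety $U$ contains a very free rational
curve, then every morphism from a finite subscheme of $\PP^1$ to $U$ extends to
a very free rational curve in $U$ \cite[Thm.1.1]{VF}.
\item If $X$ is klt then $\pi_1(x\in X)$ is finite \cite{Br}.
\end{enumerate}
\end{say}

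\begin{say}[The method of the proof of Theorem \ref{main.thm}]
First let $X$ be a cone. A homotopy between the boundary loops of two arcs
gives a $C^\infty$ map of a sphere to $X$. We make it holomorphic by grafting
many small rational curves onto it, and use the result to deform one arc to
the other. Grafting goes back to Donaldson \cite{Do} and Gournay \cite{Go}. For
projective rationally connected varieties, related approximation theorems and
their consequences were obtained recently in \cite{DGX, HW}. We need a version
for non-compact orbifolds, and we prove it directly.

A general klt singularity degenerates to the cone over a Koll\'ar component
$S$. Two things then have to be shown.
\begin{itemize}
\item Every arc can be deformed to one that comes from the cone. We move the
arc from one exceptional divisor to the next along an MMP that ends with $S$.
This is modeled on the collapse of dual complexes in \cite{dFKX}. Each move
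uses the theorem for a singularity with a torus action of smaller complexity.
\item The fundamental group of the cone can be larger than that of $X$, and
the extra relations must be realized by holomorphic disks. These come from
simultaneous resolutions of Du Val singularities.
\end{itemize}
The deformations that we write down usually hit $\sing X$ at unwanted points.
A strengthening of Theorem \ref{remov.thm} lets us get rid of these.
\end{say}

\begin{say}[Description of the sections]
Section \ref{sec.wedge} contains the deformation theory of arcs and Section
\ref{sec.plt} the birational constructions. Theorem \ref{remov.thm} is proved
in Section \ref{sec.remov}. Cones are treated in Section \ref{sec.cone} and
fundamental groups in Section \ref{sec.pi1}. The proof of Theorem
\ref{main.thm} is completed in Section \ref{sec.mmp}. Two questions are in
Section \ref{sec.open}.
\end{say}

\section{Wedges and returns}\label{sec.wedge}

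Our questions are local, so we take $X$ to be affine of dimension $n$.

\begin{defn}[Wedges]\label{wedge.defn}
From now on an {\it arc} is a holomorphic germ $\phi:(\C,0)\to X$ that is not
contained in $\sing X$. Its {\it center} is $\phi(0)$. Limits of arcs are taken
in the $t$-adic topology.

A {\it wedge} is a holomorphic germ $\Phi:(\C^2,0)\to X$ such that $\Phi_0$ is
an arc, where $\Phi_s(t):=\Phi(t,s)$. Following \cite{FP}, a {\it return} of
$\Phi$ is the germ of some $\Phi_s$ at a point $t\neq0$ where
$\Phi(t,s)\in\sing X$. A wedge is {\it short} if $\Phi(0,s)$ is constant and
there are no returns. An arc $\phi$ is {\it removable} if $\phi=\Phi_0$ for a
wedge with $\Phi^{-1}(\sing X)\subset\{0\}$.

Let $\sim$ be the equivalence relation generated by $\Phi_0\sim\Phi_s$ for
short wedges $\Phi$, and let $\Pi(x\in X)$ be the set of classes of arcs with
center $x$. Reparametrizing an arc does not change its class. By shrinking the
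disk we see that short arcs with equivalent germs lie in the same path
component of $\sharc(x\in X)$. So Theorem \ref{main.thm} follows once we prove
that
$$
\wn:\Pi(x\in X)\to\pi_1(x\in X)/(\mbox{conj})\quad\mbox{is bijective.}
\eqno{(\ref{wedge.defn}.1)}
$$
\end{defn}

\begin{say}[Flows and coordinates]\label{flow.say}
Given vector fields $\xi_1,\dots,\xi_k$ on $X$ and
$\vartheta\in(t\C\{t\})^k$, set
$$
\phi^\vartheta(t):=\exp\bigl(\textstyle\sum_i\vartheta_i(t)\xi_i\bigr)\phi(t).
$$
The same formula defines $\Phi^\vartheta$ for a wedge. Flows preserve
$\sing X$. Hence $\phi^\vartheta\sim\phi$, through the arcs
$\phi^{s\vartheta}$, and $\phi^\vartheta$ is removable if $\phi$ is.

Let $y=(y_1,\dots,y_n)$ be regular functions that are local coordinates at
$\phi(t)$ for small $t\neq0$. Extend them to an embedding
$(y,z):X\to\C^n\times\C^c$. Choose polynomials $F=(F_1,\dots,F_c)$ vanishing on
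$X$ such that $h:=\det F_z$ has finite order $e$ along $\phi$. Near a point of
$X$ where $h\neq0$, the variety $X$ is smooth and equals $(F=0)$. We write
$F_z^*$ for the adjugate of the matrix $F_z=\partial F/\partial z$.
\end{say}

\begin{lem}\label{close.lem}
With this notation, there is a holomorphic germ
$\Theta:(\C\times\C^n,0)\to X$ such that $\Theta(t,0)=\phi(t)$ and
$y\bigl(\Theta(t,\theta)\bigr)=y(\phi(t))+t^{2e}\theta$. Every arc
$\phi'\equiv\phi\bmod t^{2e+1}$ equals $\Theta(t,\theta(t))$ for some
$\theta(t)$ with $\theta(0)=0$. Such an arc is equivalent to $\phi$, and it is
removable if $\phi$ is.
\end{lem}

Proof. The vector fields
$\xi_i:=h\,\partial_{y_i}-(F_z^*F_{y_i})\cdot\partial_z$ are tangent to $X$, and
$$
y\bigl(\exp(\textstyle\sum_i t^eu_i\xi_i)\phi\bigr)-y(\phi)=t^{2e}\theta
\quad\mbox{where}\quad \theta=(\mbox{unit})\cdot u+O(u^2).
$$
Solving for $u$ in terms of $(t,\theta)$ gives $\Theta$. Given $\phi'$, choose
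$\theta(t)$ such that $\Theta(t,\theta(t))$ has the same $y$-coordinates as
$\phi'$. The difference $v$ of their $z$-coordinates is divisible by $t^{e+1}$,
and Taylor's formula for $F$ gives $h(\phi')v=O(v^2)$. Thus $v=0$. So $\phi'$
has the form $\phi^\vartheta$. \qed
\medskip

The next proof uses a variant of Drinfeld's finite dimensional model \cite{Dr}.

\begin{lem}\label{return.lem}
Let $\Phi$ be a wedge all of whose returns are removable.
\begin{enumerate}
\item If $\Phi(0,s)$ is constant then $\Phi_0\sim\Phi_s$ for small $s$.
\item If the germ of $\Phi_s$ at $t=0$ is removable for $s\neq0$, then $\Phi_0$
is removable.
\end{enumerate}
\end{lem}

Proof. Choose $y,z,F,h,e$ for $\Phi_0$ and set $l:=2e+1$. Let $P$ be the space
of $\C^{n+c}$-valued polynomials in $t$ of degree $<l+3e$. In case (1) we keep
only those divisible by $t^l$. Put $\Psi:=\Phi(t,s)+p(t)$ for $p\in P$. By
Weierstrass preparation, $h(\Psi)$ is a unit times a monic polynomial $q$ of
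degree $e$ in $t$, whose coefficients are holomorphic in $(s,p)$. Let
$M\subset(\C\times P,0)$ be the reduced analytic germ over which $t^lq^3$
divides $F(\Psi)$. It contains $(p=0)$.

Evaluating $h$ and $F_z^*$ at $\Psi$, we have
$$
F\bigl(\Psi+(0,hF_z^*u)\bigr)=F(\Psi)+h^2\bigl(u+O(u^2)\bigr).
$$
So the implicit function theorem gives a holomorphic map
$\Psi'\equiv\Psi\bmod t^lq^2$ on $(\C\times M,0)$ such that $F(\Psi')=0$, and
$\Psi'=\Phi$ along $(p=0)$. Since $h(\Phi_0(t))\neq0$ for $t\neq 0$, the
identity theorem shows that $\Psi'$ maps to $X$. Also $h(\Psi')$ is a unit
times $q$. Therefore a disk of this family can meet $\sing X$ only at the roots
of $q$, and there it agrees with $\Psi$.

Let $M^\circ\subset M\cap(s\neq0)$ be the set of parameters whose disks miss
$\sing X$, the point $t=0$ being exempted in case (1). It is constructible,
because $\Psi'^{-1}(\sing X)$ is finite over $M$. We claim that $(s,0)$ lies in
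its closure for every small $s\neq0$.

Let $t_i$ be the distinct roots of $tq$ at $(s,0)$. For each $i$ choose a
deformation $\Phi^i_\epsilon$ of the germ of $\Phi_s$ at $t_i$ that misses
$\sing X$ for $\epsilon\neq0$. In case (1) use instead the constant deformation
at $t_i=0$. Let $q_\epsilon$ be the product of the Weierstrass polynomials of
the $h(\Phi^i_\epsilon)$; it has degree $e$. By the Chinese remainder theorem
there is a unique $p_\epsilon\in P$ such that
$$
\Phi_s+p_\epsilon\equiv\Phi^i_\epsilon\bmod t^lq_\epsilon^3
\quad\mbox{near every } t_i.
$$
It is holomorphic in $\epsilon$ and $p_0=0$. As $q_\epsilon$ divides
$h(\Phi_s+p_\epsilon)$, it is the value of $q$ at $(s,p_\epsilon)$. The
congruences now show that $(s,p_\epsilon)\in M^\circ$ for $\epsilon\neq0$.
This proves the claim.

Thus there is a holomorphic germ $(s(u),p(u))$ through the origin that lies in
$M^\circ$ for $u\neq0$. Restricting $\Psi'$ to it gives a wedge through
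$\Phi_0$. In case (2) it shows that $\Phi_0$ is removable. In case (1) it is
short, and its members are congruent to $\Phi_{s(u)}$ modulo $t^{2e+1}$. The
order of $h(\Phi_s)$ at $t=0$ is at most $e$, so Lemma \ref{close.lem} finishes
the proof. \qed

\begin{defn}[Admissible maps]
Let $p:V\to X$ be a holomorphic map from a normal complex space such that
$W_p:=p^{-1}(\sing X)$ is nowhere dense. We call $p$ {\it admissible} if
$p\circ\psi$ is removable for every arc $\psi\not\subset W_p$ with center in
$V\sm$. This holds, for instance, if $p(V\sm)\subset X\sm$.
\end{defn}

\begin{lem}\label{adm.lem}
Let $p:V\to X$ be as above.
\begin{enumerate}
\item To check admissibility, it is enough to test arcs that are transversal to
a divisor in $W_p$, with center outside any given analytic subset of $V$ of
codimension $\geq2$.
\item An admissible morphism of varieties with $p(v)=x$ induces maps
$$
p_*:\Pi(v\in V)\to\Pi(x\in X)\quad\mbox{and}\quad
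p_*:\pi_1(v\in V)\to\pi_1(x\in X)
$$
that commute with $\wn$. If $\psi\not\subset W_p$ then
$p_*[\psi]=[p\circ\psi]$.
\end{enumerate}
\end{lem}

Proof. For (1), translate $\psi$ in a general direction in local coordinates.
The translates meet $W_p$ only in test arcs, so (\ref{return.lem}.2) applies.

For (2), assume that $V$ is affine and fix vector fields that span the tangent
bundle of $V\sm$. For every arc $\psi$ there are $\vartheta$, of arbitrarily
high order, such that $\psi^\vartheta\not\subset W_p$. On the complex line
through two such $\vartheta$, only a discrete set of points gives arcs in
$W_p$. By (\ref{return.lem}.1) the class of $p\circ\psi^\vartheta$ is therefore
independent of $\vartheta$. If $\Psi$ is a short wedge, then
(\ref{return.lem}.1) applied to $p\circ\Psi^\vartheta$ shows that this class is
locally constant along $\Psi$. This defines the first map.

Near $v$, the fundamental group of $V\sm$ is that of $V\sm\setminus W_p$ modulo
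the meridians of $W_p$. Their images bound removable arcs, hence are
contractible in $X\sm$. This gives the second map. \qed

\section{Cones and plt blow-ups}\label{sec.plt}

\begin{defn}[Bubbles]\label{bubble.defn}
Let $\C^*$ act on $\C^N$ by $\lambda\cdot(x_i)=(\lambda^{w_i}x_i)$ with
$w_i\geq0$. Let $C\subset\C^N$ be an invariant klt subvariety with fixed locus
$Z$. If all $w_i>0$ and $\dim C\geq2$, we call $C$ a {\it klt cone.} The action
need not be faithful.

A {\it bubble} of degree $d>0$ is a morphism $\beta:\C^2\to C$ such that
\begin{enumerate}
\item $\beta(\lambda u)=\lambda^d\cdot\beta(u)$,
\item $\beta(\C^2\setminus0)\subset C\sm\setminus Z$, and
\item the bundle $\cV_\beta$ on $\PP^1$ to which $\beta^*T_C$ descends is nef.
\end{enumerate}
By (3), $H^1\bigl(\cV_\beta(k)\bigr)=0$ for $k\geq-1$. Hence the bubbles of
degree $d$ form a smooth scheme, on which $\beta\mapsto\beta(1,0)$ is a smooth
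morphism.
\end{defn}

\begin{lem}\label{bubble.lem}
Let $C$ be a klt cone, $y\in C\sm\setminus0$ and $v\in T_yC$. Then there is a
bubble with $\beta(1,0)=y$ and $\partial_{u_2}\beta(1,0)=v$.
\end{lem}

Proof. Let $\C^*$ act on $\C^2$ by scalars. Its action on the klt cone
$C\times\C^2$ is free in codimension 1. So
$P:=\bigl((C\times\C^2)\setminus0\bigr)/\C^*$ is a klt Fano variety
\cite[Prop.42]{Ko}. The complement of the smooth open set
$$
P^\circ:=\bigl((C\sm\setminus0)\times(\C^2\setminus0)\bigr)/\C^*
$$
has codimension $\geq2$. A general deformation of the curve in
(\ref{input.say}.1) thus lies in $P^\circ$. By (\ref{input.say}.2), every
tangent vector of $P^\circ$ is the derivative of a very free curve in $P^\circ$
at $(1{:}0)$.

Lift such a curve to an equivariant map on $\C^2$ and project it to $C$. This
is a bubble, since $\cV_\beta$ is a summand of an extension of an ample bundle
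by $\OO$. In this way we get the required value, and the required derivative
modulo the tangent line of the orbit. A substitution $u_1\mapsto u_1+cu_2$
corrects the derivative. \qed

\begin{say}[Plt blow-ups]\label{plt.say}
Let $A$ be an affine klt variety. A {\it plt blow-up} is a projective
birational morphism $\pi:Y\to A$ whose exceptional set is a prime divisor $E$,
such that $-E$ is $\pi$-ample and $(Y,E)$ is plt. Put $Z:=\pi(E)$. If $Z$ is a
point, $E$ is a {\it Koll\'ar component.} These exist over every point, also
for klt pairs, and can be chosen invariant under a finite group or a torus
that fixes the point \cite{CXu, LX}.

Set $\cA:=\spec\bigoplus_{m\in\mathbb Z}\pi_*\OO_Y(-mE)\,\tau^{-m}$.
Homogeneous generators embed $\cA$ in $\C^N\times\C_\tau$, where $\C^N$ has
weights $w_i\geq0$. These can be taken positive if $Z$ is a point. The group
$\C^*$ acts by $(x,\tau)\mapsto(\lambda\cdot x,\lambda^{-1}\tau)$. The morphism
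$$
q:\cA\to A,\qquad q(x,\tau)=\tau\cdot x
$$
identifies every fiber over $\tau\neq0$ with $A$. Let $A_0$ be the fiber over
$\tau=0$. Its fixed locus is $Z$. We use the following standard facts.
\begin{enumerate}
\item Where some coordinate of positive weight is nonzero, $q$ lifts to a
morphism to $Y$. If $E$ has equation $g$ on an open set $Y^\circ$, then the
preimage of $Y^\circ$ is $Y^\circ\times\C^*_v$, with $\tau=g/v$.
\item $A_0$ is klt.
\item Let $B$ be a reduced $\Q$-Cartier divisor on $A$ with birational
transform $B_Y$. Assume that $(E,\diff_EB_Y)$ is plt and that $E$ has log
discrepancy $\alpha>0$ with respect to $(A,B)$. Then $(A_0,D)$ is plt, where
$D$ is the cone over $E\cap B_Y$.
\end{enumerate}
We recall the reason for (3); taking $B=0$ gives (2). By Kawamata--Viehweg
vanishing, $A_0$ is obtained from
$$
L:=\spec_Y\textstyle\bigoplus_{m\geq0}\OO_Y(-mE)/\OO_Y(-(m+1)E)
$$
by contracting the zero section $E$ to $Z$. Locally, $L$ is a quotient of
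$\tilde E\times\C$ by a finite group acting freely in codimension 1, where
$\tilde E$ is the preimage of $E$ in its index 1 cover. So
$\bigl(L,D+(1-\alpha)E\bigr)$ is plt, allowing a negative coefficient. By
adjunction it is crepant over $(A_0,D)$.

Finally, $\cA_b$ denotes the base change of $\cA$ by $\tau=\sigma^b$. It is
normal, it contains $A_0$, and $A_0\sm\subset\cA_b\sm$. It carries the action
$(x,\sigma)\mapsto(\lambda^b\cdot x,\lambda^{-1}\sigma)$.
\end{say}

\begin{say}[Extracting roots along an MMP]\label{root.say}
Let $X$ be klt and $Y_0\to X$ a log resolution with exceptional set $\sum E_k$.
The $(K_{Y_0}+\sum E_k)$-MMP over $X$, with ample scaling, contracts exactly the
divisors $E_k$. If $Y_0$ dominates a plt blow-up $Y\to X$ with exceptional
divisor $S$, then the MMP over $Y$ contracts exactly the $E_k\neq S$. Both
claims follow from \cite[Thm.1.8]{Bi}. All the pairs $(Y_i,\sum E_k)$ that
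occur are $\Q$-factorial and dlt.

Consider a step $Y_i\to Y_{i+1}$ that contracts a divisor $E$, and let
$E_1,\dots,E_r$ be the remaining ones. Fix $a\geq1$. Let $A\subset Y_{i+1}$ be
an affine open set that meets the image of $E$ and on which $mE_k=(g_k=0)$ for
some $m$ and all $k$. Let $A'\to A$ be the normalized, possibly disconnected
cover obtained by adjoining $ma$-th roots of the $g_k$. Its group is
$\Gamma=\mu_{ma}^r$. Let $Y'$ be the induced normal cover of the preimage of
$A$ in $Y_i$. Let $\Gamma$ act on $(\C^2)^r$ factorwise by scalars, and set
$$
\hat Y:=(Y'\times\C^{2r})/\Gamma\ \longrightarrow\
\hat A:=(A'\times\C^{2r})/\Gamma\ \stackrel{p}{\longrightarrow}\ X.
$$
Let $\hat E,\hat E_k\subset\hat Y$ be the reduced preimages of $E,E_k$.

The covers have ramification index $a$ along each $E_k$, and the two quotient
maps are \'etale in codimension 1. With $\Delta:=(1-\frac1a)\sum E_k$, the pair
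$(Y_{i+1},\Delta)$ is klt and $(Y_i,E+\Delta)$ is plt. So \cite[5.20]{KM} gives
the following.
\begin{enumerate}
\item $\hat A$ is klt and $\hat Y\to\hat A$ is a plt blow-up with exceptional
divisor $\hat E$.
\end{enumerate}
If we raise the coefficient of one $E_k$ in $\Delta$ to 1, then the different
on $E$ is plt by dlt adjunction, and $E$ still has positive log discrepancy
over $Y_{i+1}$. Hence, in the same way,
\begin{enumerate}\setcounter{enumi}{1}
\item each $\hat E_k$ satisfies the assumptions on $B_Y$ in (\ref{plt.say}.3).
\end{enumerate}
\end{say}

\section{Removable arcs}\label{sec.remov}

\begin{lem}\label{plt.wedge.lem}
Let $Y\to A$ be a plt blow-up. There are $d>0$ and a dense Zariski open set
$E^\circ\subset E$ such that every arc on $Y$ with center in $E^\circ$ and
contact order $d$ with $E$ has removable image on $A$.
\end{lem}

Proof. A general fiber of the retraction $A_0\to Z$ is a klt cone, so it has a
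bubble, of degree $d$ say. The normal bundle of the fiber is trivial, so this
is also a bubble on $A_0$. The points $\beta(1,0)$, for all bubbles $\beta$ of
degree $d$, thus form a dense, invariant, Zariski open subset of $A_0$. Let
$E^\circ$ be its image in $E$, intersected with $Y\sm$.

The image on $A$ of an arc as in the statement has coordinates
$\phi_i=t^{dw_i}(y_i+O(t))$, where $y=\beta(1,0)$ for such a bubble. We first
find a formal map $\Psi(t,s)$ to $A$ such that $\Psi(t,0)=\phi$ and
$$
\Psi_i=\beta_i+(\mbox{terms of degree}>dw_i).
$$
Write $u=(t,s)$. Giving $\Psi$ is the same as giving
$$
\tilde\Psi(u,\lambda):=\bigl(\lambda^{-d}\cdot\Psi(\lambda u),\lambda^d\bigr),
$$
an equivariant formal deformation in $\lambda$ of
$\beta:\C^2\setminus0\to\cA$, lying over $\tau=\lambda^d$ and prescribed along
$(s=0)$. Here we use that regular functions on $\C^2\setminus0$ are
polynomials. The morphism $\tau$ is smooth along $\beta(\C^2\setminus0)$. So the
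obstruction at order $k\geq1$ lies in
$H^1\bigl(\PP^1,\cV_\beta(k-1)\bigr)=0$, and $\Psi$ exists.

Write $\Psi=\phi(t)+s\Psi'$. By Artin approximation \cite{Ar68} we can make
$\Psi'$ convergent without changing the terms of low degree. For $|u|=1$ and
small $\lambda\neq0$, the point $\tilde\Psi(u,\lambda)$ is close to $\beta(u)$,
hence it is a smooth point of its fiber. Thus $\Psi(\lambda u)\in A\sm$. \qed
\medskip

Theorem \ref{remov.thm} is the case $k=0$ of the next result. An induction
along an MMP is also used, for rational curves, in \cite{ZXu}.

\begin{prop}\label{remov.prop}
For an affine klt variety $X$ there is an integer $a=a(X)\geq2$ with the
following property. If $G:(\C\times\C^k,0)\to X$ is holomorphic and
$G(\lambda,y)\in X\sm$ for $\lambda\neq0$, then
$(\sigma,y)\mapsto G(\sigma^a,y)$ is admissible.
\end{prop}

Proof. Say that a divisor over $X$ is {\it $a$-good} if the arcs with contact
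order $a$ at its Zariski general points have removable images on $X$. By
(\ref{adm.lem}.1), a local $a$-th root cover along such a divisor is admissible
over $X$. So the divisor is also good for every multiple of $a$.

Take a log resolution $Y_0\to X$ that is an isomorphism over $X\sm$. We show
that each exceptional divisor is good for some integer, in the reverse of the
order in which the MMP contracts them. In the notation of Paragraph
\ref{root.say}, assume that $E_1,\dots,E_r$ are $a$-good. Every divisor in
$W_p\subset\hat A$ dominates some $E_k$ and has multiplicity $a$ in its
pull-back. So $p:\hat A\to X$ is admissible by (\ref{adm.lem}.1).

Let $d$ be given by Lemma \ref{plt.wedge.lem} for $\hat Y\to\hat A$, and let
$e$ be the ramification index of $Y'$ along $E$. An arc with contact order $de$
at a general point of $E$ lifts to $Y'$. Together with a general constant in
$\C^{2r}$, it gives an arc with contact order $d$ at a point of $\hat E^\circ$.
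The image of this arc on $\hat A$ deforms into $\hat A\sm$. Since $p$ is
admissible, its image on $X$ is removable by (\ref{return.lem}.2). Thus $E$ is
$de$-good.

Now choose $a\geq2$ such that all the $E_k$ are $a$-good. By (\ref{adm.lem}.1),
the local covers of $Y_0$ that extract $a$-th roots of all the $E_k$ are
admissible. So an arc on $Y_0$ whose contact orders are all divisible by $a$
has removable image. Outside a set of codimension 2, the map $G$ lifts to
$Y_0$, and the pull-back of each $E_k$ is a multiple of $(\lambda=0)$. Another
application of (\ref{adm.lem}.1) completes the proof. \qed
\medskip

In particular every divisor over $X$ is $a(X)$-good, and $a(X)$ can be replaced
by any multiple.

\begin{cor}\label{deep.cor}
Let $X$ be klt and $G(t,\lambda)$ a holomorphic map to $X$, defined near
$\{0\}\times\C$. Assume that $G(0,\lambda)=x$ and that $G(t,\lambda)\in X\sm$
for $t\lambda\neq0$. Then $G(t,1)\sim G(t,t^e)$ for every positive multiple $e$
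of $a(X)$.
\end{cor}

Proof. By Proposition \ref{remov.prop}, the returns of the wedge
$G(t,(t+s)^e)$ are removable. So $G(t,t^e)\sim G(t,u(t))$ for a unit $u$, by
(\ref{return.lem}.1). The family $G(t,\exp(s\log u))$ joins the latter arc to
$G(t,1)$. \qed

\section{Arcs on cones}\label{sec.cone}

In this section $C$ is a klt cone of dimension $n$ that is singular at its
vertex $0$. Note that $\pi_1(0\in C)=\pi_1(C\sm)$. Multiplication of an arc by
a function refers to the $\C^*$-action.

\begin{prop}\label{graft.prop}
Let $P\subset\PP^1$ be a finite set containing $\infty$. Let $F:\PP^1\to C$ be
a $C^\infty$ map that is holomorphic near $P$ and sends $\PP^1\setminus P$ to
$C\sm$. Fix $a,l\geq1$. Then there are a positive multiple $e$ of $a$ and a
holomorphic map $f:\C^2\to C$ such that
\begin{enumerate}
\item $f(\lambda u)=\lambda^e\cdot f(u)$,
\item $f(z,1)\in C\sm$ for $z\notin P$, and
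\item at each finite point of $P$, the germ of $f(z,1)$ is a unit times a germ
that has the same $l$-jet as $F$. The same holds for $f(1,u)$ and $F(1/u)$ at
$u=0$.
\end{enumerate}
\end{prop}

Proof. {\bf Step 1.} Fix vector fields $\xi_1,\dots,\xi_k$ on $C$ that span the
tangent bundle of $C\sm$. Let $J$ be the space of holomorphic $l$-jets along
$P$ of $\C^k$-valued functions. For $c\in J$ choose a $C^\infty$ function
$\omega_c:\PP^1\to\C^k$, linear in $c$, that is holomorphic near $P$ with jet
$c$. Set
$$
\Theta(z,\theta,c):=
\exp\bigl(\textstyle\sum_i(\theta+\omega_c(z))_i\,\xi_i\bigr)F(z),
$$
where $(\theta,c)$ varies in a neighborhood of a small closed polydisk
$B\subset\C^k\times J$. This is holomorphic in $(\theta,c)$. It is holomorphic
in $z$ outside a compact set $\Omega\subset\C\setminus P$, which we take to be
a union of squares of a grid. For $z\in\Omega$ it is a submersion in $\theta$.

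By Lemma \ref{bubble.lem}, every point of $C\sm$ has a coordinate chart with
holomorphic families of bubbles $\beta^1_y,\dots,\beta^n_y$ such that
$\beta^j_y(1,0)=y$ and the vector fields
$v_j(y):=\partial_{u_2}\beta_y^j(1,0)$ form a frame. Refine the grid and shrink
$B$ so that, for each square $Q\subset\Omega$, the set $\Theta(Q\times B)$ lies
in such a chart. Over $Q$ we compute in this chart. List each family twice and
write
$$
\partial_{\bar z}\Theta=\textstyle\sum_{j=1}^{2n}g_j(z,\theta,c)\,v_j(\Theta),
\eqno{(\ref{graft.prop}.4)}
$$
with $g_j$ smooth in $z$ and holomorphic in $(\theta,c)$. We add a large
constant to the first $n$ coefficients and subtract it from the last $n$. Thus
we may assume that no $g_j$ vanishes.

{\bf Step 2.} Divide each square into $M^2$ equal cells, where $M$ is a large
multiple of $a$. Write their side length as $5n\epsilon$. In each cell choose
$2n$ disjoint disks of radius $\epsilon$, one for each $j$. Fix a cut-off
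function $\kappa(\zeta)$ that is 1 for $|\zeta|\leq\frac12$ and 0 for
$|\zeta|\geq\frac34$. On the $j$-th disk, with center $p$, put
$$
\zeta:=\frac{z-p}{\epsilon},\qquad
y:=\Theta\bigl(z-\kappa(\zeta)(z-p),\theta,c\bigr),\qquad
\alpha:=\frac{25n^2}{\pi}\,g_j(p,\theta,c),
$$
and define
$$
\Theta_\epsilon(z,\theta,c):=
\beta^j_y\bigl(1,\ \kappa(\zeta)\,\epsilon\alpha/\zeta\bigr)
\quad\mbox{for } z\neq p.
$$
Outside the disks set $\Theta_\epsilon:=\Theta$. On the {\it inner disk}
$|\zeta|\leq\frac12$, the point $y$ is independent of $z$, and
$$
\Theta_\epsilon=\zeta^{-d_p}\cdot\beta^j_y(\zeta,\epsilon\alpha)
\quad\mbox{where } d_p:=\deg\beta^j.
\eqno{(\ref{graft.prop}.5)}
$$
So there $\Theta_\epsilon$ is holomorphic in $z\neq p$.

Outside the inner disks we have $\Theta_\epsilon=\Theta+O(\epsilon)$ and
$\partial_{\bar z}\Theta_\epsilon=O(1)$, uniformly as $\epsilon\to0$. By
Cauchy's estimates the same holds for their $\theta$-derivatives. On the
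boundary of an inner disk, $\Theta_\epsilon$ is a power series in $1/(z-p)$
with residue $\epsilon^2\alpha v_j(y)$. Let $R$ be a cell and $R'$ the
complement of its inner disks. Stokes' theorem and (\ref{graft.prop}.4) give
$$
\int_{R'}\partial_{\bar z}\Theta_\epsilon
=\int_R\partial_{\bar z}\Theta
-\operatorname{area}(R)\sum_j\bigl(g_jv_j(\Theta)\bigr)\big|_{z=p_j}
=O(\epsilon^3),
$$
where the $p_j$ are the centers and the integrals are with respect to area.

Put $L:=\partial_\theta\Theta_\epsilon$ and let $L^*$ be its Hermitian adjoint.
On each $R'$ define
$$
A(z,\theta,c):=L^*(LL^*)^{-1}\,\partial_{\bar z}\Theta_\epsilon,
$$
and set $A:=0$ elsewhere. Then $LA=\partial_{\bar z}\Theta_\epsilon$ almost
everywhere. The function $A$ is bounded and Lipschitz in $\theta$, uniformly in
$\epsilon$. As $L$ varies by $O(\epsilon)$ on $R'$, the average of
$A(\cdot,\theta,c)$ over every cell is $O(\epsilon)$.

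{\bf Step 3.} We solve $\partial_{\bar z}\theta=-A(z,\theta(z),c)$ by a fixed
point argument. Given a continuous $\theta:\Omega\to\C^k$ and $c\in J$ with
$(\theta(z),c)\in B$, set
$$
\theta'(z):=-\frac1\pi\int_\Omega\frac{A(z',\theta(z'),c)}{z-z'}
\quad\mbox{and}\quad c':=-(l\mbox{-jet of $\theta'$ along $P$}).
$$
The function $\theta'$ is defined on $\PP^1$ and holomorphic outside $\Omega$.
Since $A$ is bounded, the $\frac12$-H\"older seminorm of $\theta'$ is at most a
constant $H$ that is independent of $\epsilon$. Let $\mathcal K$ be the set of
pairs $(\theta,c)$ as above for which $\theta$ has seminorm $\leq H$. It is
convex and compact in the uniform topology.

For $(\theta,c)\in\mathcal K$, the cell averages of $A(z',\theta(z'),c)$ are
$O(\epsilon^{1/2})$. So a cell at distance $\rho\geq\epsilon$ from $z$
contributes $O(\epsilon^{5/2}/\rho+\epsilon^3/\rho^2)$ to $\theta'(z)$. The
remaining cells contribute $O(\epsilon)$. Summing, we get
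$\sup|\theta'|=O(\epsilon^{1/2})$, hence also $|c'|=O(\epsilon^{1/2})$. For
small $\epsilon$, the continuous map $(\theta,c)\mapsto(\theta',c')$ thus sends
$\mathcal K$ to itself. By Schauder's theorem it has a fixed point
$(\theta,c)$. We extend $\theta$ to $\PP^1$ by the integral formula.

{\bf Step 4.} The function $\theta$ is continuous and locally in $W^{1,2}$. By
the chain rule and Weyl's lemma, $G(z):=\Theta_\epsilon(z,\theta(z),c)$ is
holomorphic away from the centers $p$. It takes values in $C\sm$ outside $P$.
It has the same $l$-jet as $F$ along $P$, since the jet of $\theta+\omega_c$
vanishes. On an inner disk $\theta$ is holomorphic and $\alpha\neq0$. So, by
(\ref{graft.prop}.5), $(z-p)^{d_p}\cdot G$ extends across $p$ with value in
$C\sm$. Set
$$
e:=\textstyle\sum_pd_p\quad\mbox{and}\quad
f(z,1):=\bigl(\textstyle\prod_p(z-p)^{d_p}\bigr)\cdot G(z).
$$
Then $M^2$ divides $e$. Extend $f$ by the rule (1). Near $u=0$ the map $f(1,u)$
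is a unit times $G(1/u)$, so $f$ is holomorphic on $\C^2\setminus 0$, and hence
on $\C^2$. \qed
\medskip

For $V=C$, the next result is the injectivity part of (\ref{wedge.defn}.1) at
the vertex of a cone.

\begin{prop}\label{cone.prop}
Assume that $C$ is a closed, invariant subvariety of a normal affine
$\C^*$-variety $V$ and that $C\sm\subset V\sm$. Let $N\subset\pi_1(C\sm)$ be
the normal subgroup generated by the winding classes of those arcs on $C$, with
any center, that are removable on $V$.

If $\psi,\psi'$ are arcs on $C$ with center $0$ whose winding classes agree in
$\pi_1(C\sm)/N$, then they are equivalent on $V$.
\end{prop}

Proof. The group $\pi_1(C\sm)$ is finite. So, for a suitable $k>0$, the arc
$\chi(t):=\psi'(t^k)$ has class $\wn(\psi')^{-1}$. Put $a:=a(C)$. We prove that
$\psi\sim\chi(t^{a-1})$ on $V$. This suffices, since the argument also applies
to $\psi'$.

By finiteness again, $N$ is generated by the given classes as a monoid. Hence
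there are arcs $\delta_1,\dots,\delta_r$ on $C$, removable on $V$, such that
suitable representatives of the classes of
$\psi,\delta_1,\dots,\delta_r,\chi$ have product 1. Thus there is a map $F$ as
in Proposition \ref{graft.prop} whose germs at $P=\{0,1,\dots,r,\infty\}$ are
these arcs. Take the resulting $f$, with $l$ so large that Lemma
\ref{close.lem} applies to all these arcs, both on $C$ and on $V$. Consider the
wedge
$$
\Phi(t,s):=f\bigl(t,(s+t)^a\bigr)
=(s+t)^{ae}\cdot f\Bigl(\frac t{(s+t)^a},1\Bigr).
$$
We have $\Phi(0,s)=0$. For $s\neq0$, the germ of $\Phi_s$ at $t=0$ is obtained
from $\psi$ by a perturbation of high order, multiplication by a unit and a
reparametrization. So it is equivalent to $\psi$.

Returns can occur only where $s+t=0$ or $t=i(s+t)^a$ for some $1\leq i\leq r$.
The first kind is removable on $C$, hence on $V$, by Proposition
\ref{remov.prop}. At the second kind, $t$ is close to $is^a$, so $t/(s+t)^a$ is
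a local coordinate there. Thus the return is obtained from $\delta_i$ by the
same three operations, all of which preserve removability on $V$. By
(\ref{return.lem}.1) we conclude that, on $V$,
$$
\psi\sim\Phi_0=t^e\cdot f(1,t^{a-1}).
$$
Corollary \ref{deep.cor}, applied to $\lambda\cdot f(1,t^{a-1})$, removes the
factor $t^e$. Finally $f(1,t)\sim\chi(t)$, and the substitution
$t\mapsto t^{a-1}$ takes short wedges to short wedges. \qed

\section{Fundamental groups of klt singularities}\label{sec.pi1}

The case $D=V$ of the following is the surjectivity part of
(\ref{wedge.defn}.1) for klt varieties.

\begin{lem}\label{real.lem}
Let $V$ be klt and $v\in V$. Let either $D=V$, or $D\ni v$ be a reduced divisor
such that $(V,D)$ is plt. Let $D'\subset D$ be Zariski closed and nowhere
dense. Then every conjugacy class of $\pi_1(v\in V)$ is represented by an arc
with center $v$ that lies in $D$ but not in $D'$.
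\end{lem}

Proof. We may assume that $D'\supset D\cap\sing V$. The universal cover gives a
finite Galois cover $(\tilde v\in\tilde V)$ of an \'etale neighborhood of $v$,
\'etale over $V\sm$. By \cite[5.20, 5.51]{KM} and adjunction, the preimage
$\tilde D$ of $D$ is normal, and it is klt for an invariant boundary.

Let $\gamma$ be a deck transformation of order $m$. Take a $\gamma$-equivariant
resolution of $\tilde D$ on which an invariant Koll\'ar component over
$\tilde v$ appears as a smooth divisor. A Koll\'ar component is of Fano type, so
the higher cohomology of the structure sheaf of this divisor vanishes. By the
holomorphic Lefschetz formula, $\gamma$ has a fixed point on it.

Linearize the action at this point. With $\zeta=e^{2\pi i/m}$, we get germs
satisfying $\phi(\zeta t)=\gamma\phi(t)$, and a general one is not contained in
the preimage of $D'$. Its image on $V$ is an arc in the variable $t^m$ whose
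winding class is $\gamma$. \qed

\begin{lem}\label{duval.lem}
Let $\tau:\cF\to(\C,0)$ be a deformation of a klt surface singularity $F_0$,
with $K_{\cF}$ $\Q$-Cartier. Let $F_\tau$ be its possibly singular Milnor
fiber. Then $\pi_1(\partial F_0)\to\pi_1(F_\tau\sm)$ is onto. For some $k$, its
kernel is normally generated by the classes of arcs on $F_0$ that have a
holomorphic deformation $\delta(t,\epsilon)$ with values in
$F\sm_{\epsilon^k}$ for $\epsilon\neq0$.
\end{lem}

Proof. The pair $(\cF,F_0)$ is plt, so the index 1 cover of $\cF$ has a normal
central fiber, which is smooth or Du Val. This cover is \'etale over
$F_\tau\sm$ and connected over $\partial F_0$. The preimage of $F_\tau\sm$ is
the smooth locus of its Milnor fiber, minus finitely many points. So we may
assume that $F_0$ is Du Val, provided that our disks also avoid a given curve
in $\cF$ that is finite over the base.

After the base change $\mathfrak h\to\mathfrak h/W$, the versal deformation of
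$F_0$ has a simultaneous resolution. Here $\mathfrak h$ and $W$ are the Cartan
algebra and the Weyl group. The exceptional curve $e_i$ deforms over the
hyperplane where the corresponding simple root vanishes. The singularities over
a point of $\mathfrak h$ are described by the roots that vanish at that point;
see \cite[Thm.1]{KaM}.

After a base change $\tau=\epsilon^k$, lift the classifying map to
$\mathfrak h$. The roots that vanish identically on the lift form a parabolic
subsystem. Changing the lift by an element of $W$, we may assume that this
subsystem is generated by a set $I$ of simple roots. The exceptional curves of
the nearby fibers are then exactly the deformations of the $e_i$ with $i\in I$.

It follows that $F_\tau\sm$ is diffeomorphic to
$\tilde F_0\setminus\bigcup_{i\in I}e_i$, where $\tilde F_0$ is the minimal
resolution. Its fundamental group is $\pi_1(\partial F_0)$ modulo the meridians
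of the $e_j$ with $j\notin I$. A disk transversal to such an $e_j$ at a general
point moves to the nearby fibers, and there it misses both the exceptional
curves and the given curve. \qed

\begin{say}[Degeneration to a cone]\label{degen.say}
Let $x$ be a singular point of an affine klt variety $X$. Let $Y\to A$ be a plt
blow-up and $p:A\to X$ an admissible morphism with $p(Z)=x$. If $a(X)$ divides
$b$ then $\cA_b\to X$ is admissible. Indeed,
$\cA_b\setminus A_0=A\times\C^*$, and at general points of $A_0$ we can use
Proposition \ref{remov.prop}. The inclusion $A_0\subset\cA_b$ is also
admissible. So, for each $z\in Z\subset A_0$, Lemma \ref{adm.lem} gives maps
$$
\Lambda:\Pi(z\in A_0)\to\Pi(z\in\cA_b)\to\Pi(x\in X)
\quad\mbox{and}\quad
\rho:\pi_1(z\in A_0)\to\pi_1(x\in X),
$$
with $\wn\circ\Lambda=\rho\circ\wn$. Concretely, $\rho$ pushes a loop to a
nearby fiber of $\tau$ and then maps it to $X$.

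If $A=X$ and $Z=\{x\}$, we write $\cX,\cX_b,C$ for $\cA,\cA_b,A_0$. Then $C$ is
a klt cone. Its vertex is singular, since $x$ is.
\end{say}

\begin{prop}\label{kernel.prop}
For a Koll\'ar component over $x$, the map $\rho:\pi_1(C\sm)\to\pi_1(x\in X)$
is onto. If $b$ is sufficiently divisible, its kernel is normally generated by
the classes of arcs on $C$ that are removable on $\cX_b$.
\end{prop}

Proof. Let $n=\dim X$. If $n\leq3$, put $H:=\C^N$. Otherwise let $m$ be a common
multiple of the weights, and let $H\subset\C^N$ be cut out by $n-3$ general
linear combinations of the $x_i^{m/w_i}$. Then $H$ is $\C^*$-invariant. Away
from the origin it is transversal to Whitney stratifications of $X$ and of $C$.
By the local Lefschetz theorem (\cite{HL}, \cite[II.1.3]{GM}), such a section
of dimension 3 does not change the fundamental group of the link of $X\sm$, or
that of $C\sm$.

The set $(H\cap\sing C)\setminus0$ consists of finitely many orbits $O_i$.
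Choose a semialgebraic function $\nu$ on $\C^N$, positive and $C^2$ outside
$0$, such that $\nu(\lambda\cdot x)=|\lambda|\nu(x)$. We can arrange that, near
each $O_i$, it equals $|x_j|^{1/w_j}$ for a coordinate $x_j$ that is nonzero on
$O_i$. For small $\tau\geq0$ put
$$
L_\tau:=\cX_\tau\sm\cap H\cap(\nu=1).
$$
For $\tau>0$, the map $q$ identifies $L_\tau$ with
$X\sm\cap H\cap(\nu=\tau)$. Thus $\pi_1(L_\tau)=\pi_1(x\in X)$ and
$\pi_1(L_0)=\pi_1(C\sm)$.

Let $B_i$ be a small ball in the hyperplane $(x_j=1)$ around a point of $O_i$,
and set $\cF^i:=\cX\cap\bigl((H\cap B_i)\times\C\bigr)$. This is a slice for the
$\C^*$-action on $\cX\cap(H\times\C)$. By Bertini, $F^i_0$ is a klt surface, and
the smooth points of $F^i_\tau$ are those that lie in $\cX_\tau\sm$. Since
$\cX\setminus C=X\times\C^*$ and $C$ is a principal prime divisor, $K_\cX$ is
$\Q$-Cartier. By adjunction, so is $K_{\cF^i}$. Thus Lemma \ref{duval.lem}
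applies to $\cF^i$.

Let $T_i:=S^1\cdot B_i$. By Ehresmann's theorem, the part $L^{\rm out}$ of
$L_\tau$ outside the interiors of the $T_i$ does not depend on $\tau$. It is a
deformation retract of $L_0$, and $\rho$ is the map
$\pi_1(L^{\rm out})\to\pi_1(L_\tau)$. By the Milnor--L\^e fibration theorem,
$L_\tau\cap T_i$ is a fiber bundle over the circle $O_i\cap(\nu=1)$ with fiber
$(F^i_\tau)\sm$. Its boundary is the subbundle with fiber $\partial F^i_0$.

Compare the homotopy sequences of these two bundles. By Lemma \ref{duval.lem},
the fundamental group of the boundary maps onto $\pi_1(L_\tau\cap T_i)$, with
the same kernel as on the fibers. By van Kampen's theorem, $\rho$ is onto and
its kernel is normally generated by the classes of the arcs in that lemma. If
$b$ is divisible by the integers $k$ that occur there, then the wedges
$\delta(t,\sigma^{b/k})$ show that these arcs are removable on $\cX_b$. \qed

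\section{Arcs and the minimal model program}\label{sec.mmp}

Let $x$ be a singular point of an affine klt variety $X$ and
$\cl\in\Pi(x\in X)$.

\begin{defn}
Let $Y\to X$ be a morphism. The class $\cl$ {\it accumulates} at an arc $\eta$
on $Y$ if $\eta$ is a limit of arcs whose images belong to $\cl$. A prime
divisor $E\subset Y$ lying over $x$ {\it carries} $\cl$ if $\cl$ accumulates at
an arc that is Zariski dense in $E$.

Arcs are points over the field $K:=\C\{t\}[1/t]$. Convergence can be tested in
$Y^\circ(K)$ for any Zariski open $Y^\circ$ with $\eta\in Y^\circ(K)$. So, for
$Y$ proper and birational over $X$, whether $E$ carries $\cl$ does not depend
on the model $Y$.
\end{defn}

\begin{lem}\label{carry.lem}
Let $Y\to X$ be proper and birational and $E\subset Y$ a prime divisor over
$x$. Let $\eta$ be an arc on $Y$ that lies in $E$. Assume that, near a general
point of $\eta$, the preimage of $\sing X$ is contained in a simple normal
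crossing divisor. Then $E$ carries $\cl$ if
\begin{enumerate}
\item either $\cl$ accumulates at $\eta$,
\item or $\eta$ is constant and is the center of the lift of an arc in $\cl$.
\end{enumerate}
\end{lem}

Proof. Choose functions $y_1,\dots,y_n$, regular near $\eta(0)$, that are
\'etale coordinates on an open set $Y^\circ$ with $\eta\in Y^\circ(K)$. We can
arrange that, on $Y^\circ$, we have $E=(y_1=0)$ and the preimage of $\sing X$
lies in $(y_1\cdots y_n=0)$. Let $\Theta$ be given by Lemma \ref{close.lem} for
$\eta$.

In both cases $\cl$ contains the image of an arc $\phi=\Theta(t,\theta(t))$
with $\theta(0)=0$. In case (1) we can take $\theta$ to have very high order.
After a perturbation, $y_2(\phi),\dots,y_n(\phi)$ are algebraically independent
over $\C$. Put
$$
G(t,\lambda):=
\Theta\bigl(t,\lambda\theta_1(t),\theta_2(t),\dots,\theta_n(t)\bigr).
$$
For $t\neq0$ this lies in $Y^\circ$, and its coordinates are
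$\lambda y_1(\phi),y_2(\phi),\dots,y_n(\phi)$. By Corollary \ref{deep.cor}, the
image of $G(t,t^e)$ belongs to $\cl$ whenever $a(X)$ divides $e$. These arcs
converge to $G(t,0)$, which is Zariski dense in $E$. \qed

\begin{lem}\label{lambda.lem}
In the setting of Paragraph \ref{degen.say}, the following hold.
\begin{enumerate}
\item If $\psi\not\subset Z$ is an arc on $A_0$ with center in $Z$, and its
projection to $E$ is not contained in $\sing Y$, then $\Lambda[\psi]$
accumulates at this projection.
\item If $E$ carries $\cl$, then $\cl=\Lambda[\psi]$ for some arc $\psi$ on
$A_0$ with center in $Z$.
\end{enumerate}
\end{lem}

Proof. The arc $\psi$ in (1) is a limit of equivalent arcs on $\cA_b$ that are
not contained in the preimage of $\sing X$. Map these to $Y$ by
(\ref{plt.say}.1).

For (2), let $\phi_\nu\to\eta$ on $Y$, where the images of the $\phi_\nu$ belong
to $\cl$ and $\eta$ is dense in $E$. We use the notation of (\ref{plt.say}.1).
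The orders of the $g(\phi_\nu)$ are finite and tend to infinity. After passing
to a subsequence, they are all congruent to some $M$ modulo $b$. We can take
$M$ as large as we like. Then the $K$-point $\psi:=(\eta,v=t^M)$ is an arc on
$A_0$ with center in $Z$.

Each $g(\phi_\nu)/t^M$ has a $b$-th root in $K$. So the $K$-points
$(\phi_\nu,v=t^M)$ lift to $\cA_b$, and the lifts converge to $\psi$. By Lemma
\ref{close.lem} they are eventually arcs equivalent to $\psi$. Hence
$\cl=\Lambda[\psi]$. \qed

\begin{say}[Induction on the complexity]\label{ind.say}
The {\it complexity} of an action of a torus $T$ is the codimension of a
general orbit. We prove (\ref{wedge.defn}.1), for all points of all affine klt
$T$-varieties, by induction on the complexity $c$. The dimension is not fixed,
and $T$ may be trivial. By Lemma \ref{real.lem} only injectivity is at issue,
and we may assume that $x$ is singular.

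We may also assume that $x$ is a fixed point. Indeed, write $T=T_0\times T_1$,
where $T_0$ is the identity component of the stabilizer of $x$. Choose
semi-invariants $g_i$ with $g_i(x)=1$ whose weights form a rational basis of the
characters of $T/T_0$. Let $X_1$ be the component through $x$ of the set where
all $g_i=1$. Then $T_1\times X_1\to X$ is \'etale, and $T_0$ acts on $X_1$ with
complexity $c$. A smooth factor changes neither side of (\ref{wedge.defn}.1).

If $\OO(X)^T=\C$, then no nontrivial nonnegative combination of the weights of
the maximal ideal of $x$ is zero. So a 1-parameter subgroup makes $X$ a klt
cone with vertex $x$, and Proposition \ref{cone.prop} applies. This includes
the case $c=0$.

Otherwise there is a nonzero invariant function $g$ with $g(x)=0$. Let $E$ be a
$T$-invariant divisor over $x$. The leading term of $g$ is a nonzero invariant
section of a positive power of the conormal bundle of $E$. Hence a subtorus
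that acts trivially on $E$ acts trivially on its normal bundle, and so on $X$.
Therefore
$$
T\mbox{ acts on }E\mbox{ with complexity }c-1.
\eqno{(\ref{ind.say}.1)}
$$
In this remaining case, fix a $T$-invariant Koll\'ar component $S\subset Y$
over $x$.
\end{say}

\begin{prop}\label{carry.prop}
In the remaining case of Paragraph \ref{ind.say}, the divisor $S$ carries every
class $\cl\in\Pi(x\in X)$.
\end{prop}

Proof. Take an equivariant log resolution $Y_0\to X$ that dominates $Y$, and run
the MMP over $Y$ as in Paragraph \ref{root.say}. It is equivariant, since $T$ is
connected. On each $Y_i$ the fiber over $x$ is the support of the pull-back of
$S$, so it is a union of some of the $E_k$.

By (\ref{carry.lem}.2), some divisor of $Y_0$ over $x$ carries $\cl$. Among
these, let $E$ be the one that survives longest. Assume that $E\neq S$, and let
$Y_i\to Y_{i+1}$ be the step that contracts $E$. The image of $E$ lies in
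another divisor $E_k$ over $x$. We reach a contradiction by showing that $E_k$
carries $\cl$.

Let $\phi_\nu\to\eta$ on $Y_i$, where the images of the $\phi_\nu$ belong to
$\cl$ and $\eta$ is dense in $E$. Apply the construction of Paragraph
\ref{root.say} with $a=a(X)$. Then $p:\hat A\to X$ is admissible, as in the
proof of Proposition \ref{remov.prop}. By Sumihiro's theorem we can take for
$A$ an invariant neighborhood of the image of $\eta(0)$, and we can take the
functions $g_1,\dots,g_r$ to be semi-invariant.

First we check that $\hat E$ carries $\cl$. Let $\zeta$ be a primitive $ma$-th
root of unity. Each $\phi_\nu(t^{ma})$ has a lift $\phi'_\nu$ to $Y'$, and
$\phi'_\nu(\zeta t)=\gamma_\nu\phi'_\nu(t)$ for some $\gamma_\nu\in\Gamma$. The
cover is finite. So, after passing to a subsequence, $\gamma_\nu=\gamma$ is
constant and the $\phi'_\nu$ converge to a lift $\eta'$ of $\eta(t^{ma})$.
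Choose a germ $v(t)$ in $\C^{2r}$ such that $v(\zeta t)=\gamma v(t)$, with
coordinates that are algebraically independent over the field generated by the
coordinates of $\eta'$. The pairs $(\phi'_\nu,v)$ descend to arcs on $\hat Y$
that lift the $\phi_\nu$ and converge to an arc dense in $\hat E$.

Let $\hat A_0$ be the degeneration of $\hat A$ defined by $\hat E$. By
(\ref{lambda.lem}.2), $\cl=\Lambda[\psi]$ for an arc $\psi$ on $\hat A_0$ whose
center $z$ is fixed by $\C^*$.

Three commuting tori act on $\hat A_0$: a finite cover of $T$, the diagonal
torus of $\C^{2r}$, and $\C^*$. By (\ref{ind.say}.1) their product acts with
complexity $c-1$. So, by induction, (\ref{wedge.defn}.1) holds for
$(z\in\hat A_0)$.

Let $D\subset\hat A_0$ be the cone over $\hat E\cap\hat E_k$. The pair
$(\hat A_0,D)$ is plt by (\ref{root.say}.2). On $\hat A$, the image of
$\hat E_k$ contains that of $\hat E$, and this implies that $z\in D$. By Lemma
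\ref{real.lem} there is an arc $\psi_1$ in $D$ with center $z$ and the same
winding class as $\psi$. We can require that it does not lie in any given
nowhere dense closed subset of $D$. By the induction hypothesis,
$\psi_1\sim\psi$, so $\cl=\Lambda[\psi_1]$.

By (\ref{lambda.lem}.1), $\cl$ accumulates at the projection of $\psi_1$ to
$E\cap E_k\subset Y_i$. Every component of $D$ dominates a component of
$E\cap E_k$. Since our pair on $Y_i$ is dlt, near the general points of
$E\cap E_k$ the preimage of $\sing X$ is the simple normal crossing divisor
$E+E_k$. So, for a suitable $\psi_1$, (\ref{carry.lem}.1) shows that $E_k$
carries $\cl$. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]
We finish the induction of Paragraph \ref{ind.say}. Let $C\subset\cX_b$ be
defined by $S$, with $b$ sufficiently divisible. Let $\cl,\cl'\in\Pi(x\in X)$
have the same winding class. By Proposition \ref{carry.prop} and
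(\ref{lambda.lem}.2), we have $\cl=\Lambda[\psi]$ and $\cl'=\Lambda[\psi']$ for
arcs $\psi,\psi'$ through the vertex of $C$. Since $\rho$ is onto, their winding
classes agree in $\pi_1(C\sm)/\ker\rho$. By Propositions \ref{kernel.prop} and
\ref{cone.prop}, they are equivalent on $\cX_b$. Thus $\cl=\cl'$. This proves
(\ref{wedge.defn}.1) for klt varieties.

Now let $X$ be affine and of klt type. By \cite{BCHM}, the algebra
$\bigoplus_{m\geq0}\OO_X(-mK_X)$ is finitely generated. Let $\hat X$ be its
spectrum and $X^+$ its Proj. Then $X^+\to X$ is small and $X^+$ is klt. The
spectrum of the same algebra over $X^+$ is locally a quotient of
$(\mbox{index 1 cover})\times\C$ by a group acting freely in codimension 1, so
it is klt. It is a small modification of $\hat X$, and $K_{\hat X}\sim0$. Hence
$\hat X$ is klt.

The projection $\hat X\to X$ is a line bundle over $X\sm$, and the preimage of
$\sing X$ has codimension $\geq2$. So both the projection and the zero section
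are admissible. By Lemma \ref{adm.lem}, the map (\ref{wedge.defn}.1) for $X$ is
a retract of the one for $\hat X$. A retract of a bijection is a bijection.
\qed
\end{say}

\section{Open problems}\label{sec.open}

Lemma \ref{return.lem} removes returns in a non-canonical way, so our method
says nothing about the higher homotopy groups of the arc space.

\begin{ques}
Let $(x\in X)$ be an isolated klt singularity. Is restriction to the boundary
circle a weak homotopy equivalence from $\sharc(x\in X)$ to the free loop space
of the link?
\end{ques}

The integer in Theorem \ref{remov.thm} must be divisible by the exponent of
each local fundamental group, by Lemma \ref{real.lem}. Our proof gives no
effective upper bound for it.

\begin{ques}
Can this integer be bounded in terms of $\dim X$ and the orders of the groups
$\pi_1(x\in X)$?
\end{ques}

\begin{thebibliography}{BCHM10}

\bibitem[Art68]{Ar68}
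M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math.
\textbf{5} (1968).

\bibitem[Art69]{Ar69}
M.~Artin, \emph{Algebraic approximation of structures over complete local
rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23}
(2010).

\bibitem[Bir12]{Bi}
C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ.
Math. IH\'ES \textbf{115} (2012).

\bibitem[Bra21]{Br}
L.~Braun, \emph{The local fundamental group of a Kawamata log terminal
singularity is finite}, Invent. Math. \textbf{226} (2021).

\bibitem[CT26]{CT}
J.-C.~Chen and H.-H.~Tseng, \emph{Rational curves on Campana orbifolds},
arXiv:2611.15191.

\bibitem[dFKX17]{dFKX}
T.~de~Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities},
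Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[DGX26]{DGX}
Y.-H.~Du, B.~Guo and S.-Y.~Xie, \emph{Algebraic approximation and Oka maps for
rationally connected fibrations}, arXiv:2609.11883.

\bibitem[Don93]{Do}
S.~K.~Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal.
\textbf{3} (1993).

\bibitem[Dri02]{Dr}
V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem},
arXiv:math/0203263.

\bibitem[FP12]{FP}
J.~Fern\'andez de Bobadilla and M.~Pe Pereira, \emph{The Nash problem for
surfaces}, Ann. of Math. \textbf{176} (2012).

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gou12]{Go}
A.~Gournay, \emph{A Runge approximation theorem for pseudo-holomorphic maps},
Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[HL85]{HL}
H.~Hamm and L\^e D.~T., \emph{Lefschetz theorems on quasi-projective
varieties}, Bull. Soc. Math. France \textbf{113} (1985).

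\bibitem[HW26]{HW}
W.~Hu and P.~Wu, \emph{One-cycles on rationally connected varieties},
arXiv:2612.01264.

\bibitem[JK13]{JK}
J.~M.~Johnson and J.~Koll\'ar, \emph{Arc spaces of $cA$-type singularities},
J. Singul. \textbf{7} (2013), arXiv:1306.1208.

\bibitem[KM92]{KaM}
S.~Katz and D.~Morrison, \emph{Gorenstein threefold singularities with small
resolutions via invariant theory for Weyl groups}, J. Algebraic Geom.
\textbf{1} (1992).

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[KN15]{KN}
J.~Koll\'ar and A.~N\'emethi, \emph{Holomorphic arcs on analytic spaces},
arXiv:1304.7853; published as \emph{Holomorphic arcs on singularities}, Invent.
Math. \textbf{200} (2015), 97--147.

\bibitem[Kol04]{Ko}
J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[LX20]{LX}
C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J.
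Eur. Math. Soc. \textbf{22} (2020).

\bibitem[NS26]{NS}
Y.~Nakamura and K.~Shibata, \emph{A characterization of virtually free actions
via arc spaces and its application to the lower semi-continuity conjecture},
arXiv:2606.24592.

\bibitem[VF26]{VF}
\emph{Very free curves on smooth open varieties}, preprint, arXiv:2612.40710.

\bibitem[Xu14]{CXu}
Chenyang Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math.
\textbf{150} (2014).

\bibitem[Xu26]{ZXu}
Zheng Xu, \emph{Free rational curves on singular Fano varieties},
arXiv:2611.30137.

\end{thebibliography}

\end{document}
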